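\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathbb H}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sE}{\mathscr E}
\newcommand{\W}{\omega}

\begin{document}

\begin{center}
{\LARGE Dense Semicontinua Without Layers}\\[1em]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{center}\textbf{\large Abstract}\end{center}

\noindent
Anderson proved that a composant $E$ of the Stone-\v Cech remainder $\HH^*$ of the half-line properly contains a dense semicontinuum if and only if its near-coherence class has a $Q$-point, or equivalently a minimal element. In that case such a semicontinuum can be chosen to contain, or to avoid, any given countable subset of $E$. It follows that NCF holds exactly when $\HH^*$ has no non-block points. We give a short proof of the full theorem by working directly with intervals of the half-line. No structure theory for the subcontinua of $\HH^*$ is assumed.

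\section{Introduction}

By a theorem of Bing \cite{Bing}, each point of a metric continuum lies in a dense proper semicontinuum. Anderson extended this to separable continua \cite{A1} and then showed that it can fail for Hausdorff continua \cite{A2}. His example is $\HH^*$ under Near Coherence of Filters (NCF), an axiom proved consistent by Blass and Shelah \cite{NCF3}. The example comes from a theorem of ZFC, stated below as Theorem \ref{main}, which determines the composants of $\HH^*$ that properly contain a dense semicontinuum.

The proof in \cite{A2} rests on the theory of standard subcontinua and their layers, for which see Hart \cite{Hart}. When there is a $Q$-point, it uses the ordering of the layers, the indecomposability and hereditary unicoherence of $\HH^*$, and the fact that nonempty $G_\delta$ subsets of $\HH^*$ have interior. When there is none, it exhausts the composant by a maximal chain of indecomposable subcontinua. This needs the indecomposability of layers \cite{Smith}, and the theorem that an indecomposable subcontinuum of $\HH^*$ is comparable with every subcontinuum it meets.

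We replace all of this with two direct arguments. The first uses ultrafilter limits of intervals that are allowed to overlap. A composant is the union of all such limits along one fixed ultrafilter. Extending intervals to the left of a sequence $c_n$ and to the right of $c_n+1$ gives two dense semicontinua, and a $Q$-point keeps them disjoint (Theorem \ref{Q}). The second argument applies to an ultrafilter that is not a $Q$-point. There a single omitted point confines a semicontinuum to an explicit proper closed set (Theorem \ref{noQ}).

Section 3 proves from scratch what we need about composants. Its results are versions of known facts due to Mioduszewski \cite{Miod} and Blass \cite{NCF2}; see also \cite{Hart, Bankston}. The use of alternate cut points in Lemma \ref{merge} is a familiar device from near coherence \cite{NCF1}, and a similar one appears in \cite{A3}. The two semicontinua of Theorem \ref{Q} are explicit counterparts of those in \cite[Lemma 4.2]{A2}, whose proof Anderson credits to his referee.

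\section{Notation and Terminology}

A \textit{continuum} is a nonempty compact connected Hausdorff space. A \textit{semicontinuum} is a space in which any two points lie in a common continuum. The \textit{composant} of a point of a continuum $X$ is the union of the proper subcontinua through it. A point $p$ is \textit{coastal} if it lies in a dense proper semicontinuum of $X$, and \textit{non-block} if $X-\{p\}$ contains a dense semicontinuum.

Let $\HH=[0,\infty)$, and let $\HH^*$ be the continuum $\beta\HH-\HH$. For closed $F\subset\HH$ write $F^*$ for the set of points of $\HH^*$ in the closure of $F$. We use the following basic properties \cite[Chapter 6]{GJ}, where $F$ and $G$ are closed in $\HH$.
\begin{enumerate}
\item[(a)] $(F\cup G)^*=F^*\cup G^*$ and $(F\cap G)^*=F^*\cap G^*$. The set $F^*$ is empty if and only if $F$ is bounded.
\item[(b)] If $O\subset\HH^*$ is open and $p\in O$, then $p\in F^*\subset O$ for some $F$.
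\end{enumerate}
By (a), $F^*\ne\HH^*$ whenever $\HH-F$ is unbounded. By (b), a set that meets $F^*$ for every unbounded closed $F$ is dense in $\HH^*$.

Throughout, $\cD$ and $\cE$ belong to the set $\W^*$ of nonprincipal ultrafilters on $\W$. A statement holds for \textit{$\cD$-most $n$} if the set of $n$ satisfying it is in $\cD$. For $f\colon\W\to\W$ put $f(\cD)=\{N\subset\W: f^{-1}(N)\in\cD\}$. We write $\cE\le\cD$ if $\cE=f(\cD)$ for some monotone finite-to-one $f$, and call $\cD$ \textit{minimal} if $\cE\le\cD$ implies $\cD\le\cE$. We call $\cD$ a \textit{$Q$-point} if each finite-to-one $f\colon\W\to\W$ is injective on some member of $\cD$. Two ultrafilters \textit{nearly cohere} if they have a common lower bound under $\le$, and NCF is the statement that any two do. We quote two facts about ultrafilters.
\begin{enumerate}
\item[(c)] If $h(\cD)=\cD$, then $h(n)=n$ for $\cD$-most $n$ \cite[Theorem 9.2]{CN}.
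\item[(d)] NCF implies there are no $Q$-points \cite{NCF1}.
\end{enumerate}
As in \cite{A2}, fact (c) serves to compare $Q$-points with minimal ultrafilters. Fact (d) is needed only for Corollary \ref{NCF}.

A sequence $\II=(I_n)_{n\in\W}$ of nonempty compact intervals of $\HH$ is \textit{escaping} if $\min I_n\to\infty$. The intervals may overlap and may be singletons. An escaping sequence is \textit{simple} if $\max I_n<\min I_{n+1}$ for all $n$. For escaping $\II$ and $N\subset\W$, the union $I_N=\bigcup_{n\in N}I_n$ is closed, and each of its boundary points is an end point of some $I_n$. The \textit{limit} of $\II$ along $\cD$ is
\[
\II_\cD=\bigcap_{D\in\cD}I_D^*.
\]
Note that $\II_\cD\subset\JJ_\cD$ if $I_n\subset J_n$ for $\cD$-most $n$. The limits of simple sequences are the \textit{standard subcontinua}. The near-coherence class \textit{corresponding} to a composant $E$ is
\[
\sE=\{\cD\in\W^*:\II_\cD\subset E\text{ for some simple }\II\}.
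\]
Lemma \ref{classes} will confirm that this is a near-coherence class.

\section{The Composant Structure of $\HH^*$}

Our only tool for confining a continuum is that it cannot leave a set without crossing the boundary.

\begin{lemma}\label{fence}
Let $A\subset\HH$ be closed. A continuum $K\subset\HH^*$ that meets $A^*$ and misses $(\partial A)^*$ is contained in $A^*$.
\end{lemma}

\begin{proof}
Let $A'$ be the closure of $\HH-A$ in $\HH$. By (a) the closed sets $A^*$ and $(A')^*$ cover $\HH^*$ and intersect in $(\partial A)^*$. So the connected set $K$ meets only one of them.
\end{proof}

\begin{lemma}\label{limit}
Let $\II$ be escaping and $F\subset\HH$ closed. Then $\II_\cD$ meets $F^*$ if and only if $I_n$ meets $F$ for $\cD$-most $n$. Moreover $\II_\cD$ is a continuum.
\end{lemma}

\begin{proof}
By compactness and (a), $\II_\cD$ meets $F^*$ if and only if $I_D\cap F$ is unbounded for every $D\in\cD$. This says that $\{n: I_n\cap F\neq\varnothing\}$ has infinite intersection with every member of $\cD$, and hence that it belongs to $\cD$.

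Taking $F=\HH$ shows the compact set $\II_\cD$ is nonempty. If it is disconnected, some continuous $\varphi\colon\beta\HH\to[0,1]$ maps it onto $\{0,1\}$. Put $F=\{t\in\HH:\varphi(t)\le 1/2\}$ and $G=\{t\in\HH:\varphi(t)\ge1/2\}$. Then $\II_\cD$ meets both $F^*$ and $G^*$. So $\cD$-most $I_n$ meet both $F$ and $G$ and, being connected, meet $F\cap G$. Thus $\II_\cD$ meets $(F\cap G)^*$, where $\varphi=1/2$. This is a contradiction.
\end{proof}

Overlapping intervals can be merged into disjoint ones, at the cost of changing the ultrafilter.

\begin{lemma}\label{merge}
Given $\cD$ and an escaping sequence $\II$, there are a simple sequence $\JJ$ and a monotone finite-to-one $f$ such that $f(m)=k$ for every integer $m\in J_k$, and $I_n\subset J_{f(n)}$ for $\cD$-most $n$. In particular $\II_\cD\subset\JJ_{f(\cD)}\ne\HH^*$.
\end{lemma}

\begin{proof}
Enlarge the intervals so that $n\in I_n$. Only finitely many $I_n$ meet any bounded set, so we can choose integers $t_0<t_1<\cdots$ such that no $I_n$ contains two of them. Either $\cD$-most $I_n$ miss $\{t_0,t_2,\ldots\}$ or $\cD$-most $I_n$ miss $\{t_1,t_3,\ldots\}$. Hence $\HH-I_D$ is unbounded for some $D\in\cD$. The components of $I_D$, listed from left to right, then form a simple sequence $\JJ$.

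Let $f(m)$ be the least $k$ with $m\le\max J_k$. This function is monotone and finite-to-one, and takes the value $k$ at every integer in $J_k$. For $n\in D$ we have $n\in I_n$ and so $I_n\subset J_{f(n)}$. Therefore $I_{D\cap f^{-1}(N)}\subset J_N$ for each $N\in f(\cD)$, which gives $\II_\cD\subset\JJ_{f(\cD)}$. Finally $\JJ_{f(\cD)}\subset I_D^*\neq\HH^*$.
\end{proof}

Define $E(\cD)$ to be the union of the continua $\II_\cD$ over all escaping sequences $\II$. It is dense by Lemma \ref{limit}, since each unbounded set contains a sequence tending to infinity.

\begin{lemma}\label{composant}
Any two points of $E(\cD)$ lie in a single $\II_\cD$, and $E(\cD)$ is the composant of each of its points.
\end{lemma}

\begin{proof}
If $\II$ and $\II'$ are escaping, so is the sequence of convex hulls of $I_n\cup I'_n$. This proves the first claim. Each $\II_\cD$ is a proper subcontinuum, so it remains to show that a proper subcontinuum $K$ meeting some $\II_\cD$ lies in $E(\cD)$.

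By (b) there is an unbounded closed $F$ with $K\cap F^*=\varnothing$, and we may assume $0\in F$. Let $J_n$ be the smallest closed interval that contains $I_n$ and has its end points in $F$. Since $F$ is unbounded, $\JJ$ is escaping. For each $D\in\cD$ we know $K$ meets $J_D^*$ and $\partial J_D\subset F$, so Lemma \ref{fence} gives $K\subset J_D^*$. Hence $K\subset\JJ_\cD$.
\end{proof}

In particular, two sets of the form $E(\cD)$ are equal or disjoint. We now recover the correspondence with near coherence.

\begin{lemma}\label{classes}
Every composant is some $E(\cD)$. Moreover $E(\cD)=E(\cE)$ if and only if $\cD$ and $\cE$ nearly cohere.
\end{lemma}

\begin{proof}
Let $p\in\HH^*$ and $I_n=[n,n+1]$. By (a) the sets $N\subset\W$ with $p\notin I_N^*$ form a proper ideal containing the finite sets. Any $\cD$ disjoint from this ideal has $p\in\II_\cD$. So the composant of $p$ is $E(\cD)$.

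For finite-to-one $f$, the limit of the singletons $\{f(n)\}$ along $\cD$ equals the limit of the singletons $\{n\}$ along $f(\cD)$. Hence $E(\cD)=E(f(\cD))$, and nearly coherent ultrafilters give the same composant.

Conversely suppose $E(\cD)=E(\cE)$. Then the limit of the singletons $\{n\}$ along $\cE$ meets some $\II_\cD$. Take $\JJ$ and $f$ from Lemma \ref{merge} and let $N\in f(\cD)$. Since $\II_\cD\subset J_N^*$, Lemma \ref{limit} says $\cE$-most $n$ lie in $J_N$ and hence satisfy $f(n)\in N$. Therefore $f(\cD)=f(\cE)$.
\end{proof}

Thus the class corresponding to a composant $E$ is $\sE=\{\cD: E(\cD)=E\}$. It is nonempty and closed downwards under $\le$.

\section{The Role of $Q$-Points}

We first collect the descriptions of $Q$-points that we need. These are known; for the equivalence of the first two see \cite[Lemma 3.4]{A2}.

\begin{lemma}\label{Qpoints}
The following are equivalent.
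\begin{enumerate}
\item[(i)] $\cD$ is a $Q$-point.
\item[(ii)] $\cD$ is minimal.
\item[(iii)] Each monotone finite-to-one function is injective on some member of $\cD$.
\item[(iv)] For each escaping $\II$ there is $D\in\cD$ such that the $I_n$ with $n\in D$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). Let $f$ be monotone and finite-to-one, and choose $D\in\cD$ on which it is injective. Then $g(m)=\min\{n\in D:f(n)\ge m\}$ is monotone and finite-to-one, and $g\circ f$ is the identity on $D$. So $\cD\le f(\cD)$, proving (ii).

Assume (ii). For monotone finite-to-one $f$ there is $g$ with $g(f(\cD))=\cD$. By (c), $g\circ f$ is the identity on a member of $\cD$, proving (iii).

To get (iv) from (iii), apply (iii) to the function of Lemma \ref{merge}. To get (i) from (iv), take $I_n=\{f(n)\}$.
\end{proof}

The next two theorems are the two halves of the proof.

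\begin{theorem}\label{Q}
Let $\cD$ be a $Q$-point and $P\subset E(\cD)$ countable. Then $E(\cD)$ contains two disjoint dense semicontinua, one of which contains $P$.
\end{theorem}

\begin{proof}
Write $[a,b]_\cD$ for the limit of an escaping sequence $[a_n,b_n]$. Cover $P$ by continua $[a^k,b^k]_\cD$ for $k\in\W$, and put $c_n=\max_{k\le n}b^k_n$. Define
\[
L=\bigcup_a\,[a,c]_\cD\qquad\text{and}\qquad R=\bigcup_b\,[c+1,b]_\cD,
\]
where $a$ and $b$ range over the sequences in $\HH$ with $a_n\to\infty$, $a_n\le c_n$ and $c_n+1\le b_n$. The continua making up $L$ all contain $[c,c]_\cD$, so $L$ is a semicontinuum. Likewise $R$ is a semicontinuum. We have $P\subset L$ because $b^k_n\le c_n$ for all $n\ge k$.

To see both sets are dense, let $F$ be closed and unbounded. Let $a_n$ be the last point of $F\cup\{0\}$ in $[0,c_n]$, and let $b_n$ be any point of $F$ beyond $c_n+1$. Then $a_n\to\infty$, and by Lemma \ref{limit} both $[a,c]_\cD$ and $[c+1,b]_\cD$ meet $F^*$.

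To see they are disjoint, take any $a$ and $b$ as in the definition. By Lemma \ref{Qpoints} there is $D\in\cD$ such that the intervals $[a_n,b_n]$ with $n\in D$ are pairwise disjoint. Then the closed sets $\bigcup_{n\in D}[a_n,c_n]$ and $\bigcup_{n\in D}[c_n+1,b_n]$ are disjoint. By (a), so are $[a,c]_\cD$ and $[c+1,b]_\cD$.
\end{proof}

\begin{theorem}\label{noQ}
Let $\II$ be simple and suppose $\cD$ is not a $Q$-point. Then a semicontinuum $S\subset\HH^*$ that meets $\II_\cD$ without containing it is not dense.
\end{theorem}

\begin{proof}
By Lemma \ref{Qpoints} some monotone finite-to-one function is injective on no member of $\cD$. Its nonempty fibres divide $\W$ into consecutive finite blocks, and no set with at most one element in each block belongs to $\cD$. Let $B_k$ be the convex hull of the intervals $I_n$ with $n$ in the $k$th block. The $B_k$ form a simple sequence, so their union $B$ is closed and $B^*\ne\HH^*$. We show $S\subset B^*$.

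Fix $y\in\II_\cD\cap S$ and $p\in\II_\cD-S$. It is enough to show $K\subset B^*$ for each continuum $K\subset S$ through $y$. By (b) there is a closed $F$ with $p\in F^*$ and $K\cap F^*=\varnothing$. Let $A$ be the union over $k$ of the convex hulls of the sets $F\cap B_k$. Then $A$ is closed, $A\subset B$ and $\partial A\subset F$.

By Lemma \ref{limit} the set $D=\{n:I_n\cap F\ne\varnothing\}$ is in $\cD$. Delete the first and last element of $D$ from each block that $D$ meets. Neither the first elements nor the last elements form a member of $\cD$, so the remaining set $D'$ is in $\cD$. For $n\in D'$ the interval $I_n$ lies between two points of $F$ in the same $B_k$. Hence $I_{D'}\subset A$ and $y\in A^*$. Now Lemma \ref{fence} gives $K\subset A^*\subset B^*$.
\end{proof}

Together these give Anderson's theorem. Since composants are dense, it does not matter whether density is taken in $E$ or in $\HH^*$.

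\begin{theorem}[Anderson \cite{A2}]\label{main}
Let $E$ be a composant of $\HH^*$ and $\sE$ the corresponding near-coherence class. The following are equivalent.
\begin{enumerate}
\item[(1)] There is a dense semicontinuum $S\subsetneq E$.
\item[(2)] For each countable $P\subset E$ there is a dense semicontinuum $S\subsetneq E$ with $P\subset S$.
\item[(3)] For each countable $P\subset E$ there is a dense semicontinuum $S\subsetneq E$ with $P\cap S=\varnothing$.
\item[(4)] Some element of $\sE$ is minimal under $\le$.
\item[(5)] Some element of $\sE$ is a $Q$-point.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\sE$ is closed downwards, (4) and (5) are equivalent by Lemma \ref{Qpoints}. Theorem \ref{Q} shows (5) implies both (2) and (3), and each of these implies (1).

Assume (1) and write $E=E(\cD)$. Choose one point of $S$ and one of $E-S$. By Lemmas \ref{composant} and \ref{merge} they lie in a common $\JJ_{f(\cD)}$, where $\JJ$ is simple and $f(\cD)\in\sE$. Since $S$ is dense, Theorem \ref{noQ} shows $f(\cD)$ is a $Q$-point. This proves (5).
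\end{proof}

\begin{corollary}[Anderson \cite{A2}]\label{NCF}
The following are equivalent.
\begin{enumerate}
\item[(1)] NCF.
\item[(2)] $\HH^*$ has only one composant.
\item[(3)] $\HH^*$ has no dense proper semicontinuum.
\item[(4)] $\HH^*$ has neither coastal nor non-block points.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{classes} shows (1) and (2) are equivalent, and (3) and (4) are equivalent by definition. Under NCF the only composant is $\HH^*$ itself, and by (d) there are no $Q$-points. So Theorem \ref{main} gives (3). If NCF fails there are two disjoint composants, and each is a dense proper semicontinuum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} D. Anderson. Shore and non-block points in Hausdorff continua. \textit{Topology Appl.} 193 (2015), 152--161.

\bibitem{A2} D. Anderson. A continuum without non-block points. \textit{Topology Appl.} 218 (2017), 42--52. Numbering follows arXiv:2007.09168.

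\bibitem{A3} D. Anderson. The shore point existence problem is equivalent to the non-block point existence problem. arXiv:2007.09234.

\bibitem{Bankston} P. Bankston. Ultracoproduct continua and their regular subcontinua. Preprint, 2016.

\bibitem{Bing} R. H. Bing. Some characterizations of arcs and simple closed curves. \textit{Amer. J. Math.} 70 (1948), 497--506.

\bibitem{NCF1} A. Blass. Near coherence of filters. I. Cofinal equivalence of models of arithmetic. \textit{Notre Dame J. Formal Logic} 27 (1986), 579--591.

\bibitem{NCF2} A. Blass. Near coherence of filters. II. Applications to operator ideals, the Stone-\v Cech remainder of a half-line, order ideals of sequences, and slenderness of groups. \textit{Trans. Amer. Math. Soc.} 300 (1987), 557--581.

\bibitem{NCF3} A. Blass and S. Shelah. Near coherence of filters. III. A simplified consistency proof. \textit{Notre Dame J. Formal Logic} 30 (1989), 530--538.

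\bibitem{CN} W. W. Comfort and S. Negrepontis. \textit{The Theory of Ultrafilters}. Springer, 1974.

\bibitem{GJ} L. Gillman and M. Jerison. \textit{Rings of Continuous Functions}. Van Nostrand, 1960.

\bibitem{Hart} K. P. Hart. The \v Cech-Stone compactification of the real line. In \textit{Recent Progress in General Topology}, North-Holland, 1992, 317--352.

\bibitem{Miod} J. Mioduszewski. On composants of $\beta R-R$. In \textit{Proceedings of the Conference Topology and Measure I} (Zinnowitz, 1974), Greifswald, 1978, 257--283.

\bibitem{Smith} M. Smith. Layers of components of $\beta([0,1]\times\mathbf N)$ are indecomposable. \textit{Proc. Amer. Math. Soc.} 114 (1992), 1151--1156.

\end{thebibliography}

\end{document}
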